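\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of the Fl\o ystad--Holmsen bound]{A short proof of the Fl\o ystad--Holmsen triangle bound for $C_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fl\o ystad and Holmsen used Boij--S\"oderberg theory to bound the triangle density of a graph that has no induced $4$-cycle and whose clique complex is $2$-Leray. We prove their bound, in a slightly stronger form, by a dimension count and a random ordering of the vertices. We also show that the bound fails without the Leray hypothesis, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph with $n\ge3$ vertices, $e$ edges, $t$ triangles and clique number $\omega$. Put
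\[
\varepsilon=e\Big/\binom n2,\qquad \tau=t\Big/\binom n3,\qquad \kappa=\omega/n,\qquad L=n-\omega .
\]
We call $G$ \emph{$C_4$-free} if it has no induced $4$-cycle. Fix any field $\Bbbk$. The clique complex $X$ of $G$ is \emph{$2$-Leray} if $\tilde H_d(X[U];\Bbbk)=0$ for all $d\ge2$ and all vertex sets $U$.

\subsection*{Previous results}
Gy\'arf\'as, Hubenko and Solymosi \cite{GHS} proved that dense $C_4$-free graphs contain cliques of linear size, and Holmsen \cite{Ho} obtained the bound $\kappa\ge(1-\sqrt{1-\varepsilon})^2$. Fl\o ystad and Holmsen \cite{FH} improved this asymptotically in the $2$-Leray case, by comparing an elementary lower bound on $\tau$ with the following upper bound, their main theorem.

\begin{theorem}[{\cite[Theorem 2]{FH}}]\label{main}
If $G$ is $C_4$-free and $X$ is $2$-Leray over $\Bbbk$, then
\begin{equation}\label{FHbound}
\tau\le\frac{(3-\kappa^2)\,\kappa\,\varepsilon}{1+2\kappa-\kappa^2}.
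\end{equation}
\end{theorem}

To my knowledge, theirs is the only earlier proof. It uses Hochster's formula to pass to the Betti table of the Stanley--Reisner ring, and decomposes that table by the Boij--S\"oderberg theorem for modules that need not be Cohen--Macaulay \cite{ES,BS}. It then classifies the pure diagrams that can occur and verifies an inequality for each. The verification ends with the expansion of two bivariate polynomials, of degrees five and six in their unsimplified forms, to show that their coefficients are nonnegative.

\subsection*{What is new}
We give a proof that needs neither Boij--S\"oderberg theory nor polynomial positivity certificates. It treats the two hypotheses separately.
\begin{itemize}
\item The Leray hypothesis bounds $t$ in terms of the numbers of earlier neighbours in \emph{any} ordering of the vertices (Lemma~\ref{leray}).
\item $C_4$-freeness makes the vertices of large degree a clique. We put them first and order the others at random (Lemma~\ref{order}).
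\end{itemize}
Chebyshev's sum inequality then gives, for $e>0$,
\begin{equation}\label{strong}
\frac{3t}{e}\le(\omega-2)\left(1+\frac{2(n-1)L}{2n(n-1)-L(L+2)}\right).
\end{equation}
This implies \eqref{FHbound} for every $n$, and is strictly stronger when $G$ is not complete. The only outside results used are Hochster's formula, the Nullstellensatz and the first properties of Koszul homology.

The proof occupies Sections~\ref{s:leray}--\ref{s:proof}. Section~\ref{s:comp} is independent of it. There we recall the lower bound on $\tau$, and we show that \eqref{FHbound} is false for general $C_4$-free graphs, answering the question posed in the introduction of \cite{FH}.

Several ingredients have precedents. Bounding face numbers of Leray complexes by generic linear algebra goes back to Kalai \cite{Ka}. Step~1 below is a standard argument about regularity; compare \cite{AH}, and \cite{Mc} for a recent application to Leray complexes. Step~2 is the vertex-addition argument of rigidity theory, where random orderings have been used by Vill\'anyi \cite{Vi}. The observation about common neighbours in Lemma~\ref{order} also underlies \cite{GHS,FH}.

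\section{Counting triangles along an ordering}\label{s:leray}

Given an ordering of the vertices, let $b(v)$ be the number of neighbours of $v$ that precede $v$. Thus $\sum_v b(v)=e$. Write $y_+=\max(y,0)$, and put
\[
g_j=\min(j-1,\ \omega-2)\qquad(j\ge1).
\]

\begin{lemma}\label{leray}
If $X$ is $2$-Leray and $\omega\ge2$, then every ordering satisfies
\[
t\le\sum_v\sum_{j=1}^{b(v)}g_j .
\]
\end{lemma}

Label the vertices $1,\dots,n$ in the given order, and let
\[
R=\Bbbk[x_1,\dots,x_n]/(x_ux_v: u\ne v\text{ nonadjacent}).
\]
The monomials supported on cliques form a basis of $R$, so $\dim R_3=n+2e+t$. For a basis $\theta_1,\dots,\theta_n$ of $R_1$, put $A^i=R/(\theta_1,\dots,\theta_i)$, and let $H_p(i)$ be the $p$th Koszul homology of $R$ with respect to $\theta_1,\dots,\theta_i$. We use three textbook facts; see \cite[\S1.6]{BH} and \cite[Corollary 5.12]{MS}.
\begin{enumerate}
\item[(a)] $H_p(i)$ is a finitely generated graded $A^i$-module, and $H_0(i)=A^i$.
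\item[(b)] The sequence $H_{p+1}(i+1)_{q+1}\to H_p(i)_q\xrightarrow{\ \theta_{i+1}\ }H_p(i)_{q+1}$ is exact.
\item[(c)] (Hochster's formula.) $\dim H_p(n)_q=\sum_{|U|=q}\dim\tilde H_{q-p-1}(X[U];\Bbbk)$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{leray}]
Extending the field preserves the dimensions of homology groups, so assume that $\Bbbk$ is algebraically closed. Choose distinct nonzero $\lambda_1,\dots,\lambda_n\in\Bbbk$ and set $\theta_i=\sum_v\lambda_v^{i-1}x_v$. By Vandermonde's determinant, the coefficient matrix of $\theta_1,\dots,\theta_i$ on any $s$ of the variables has rank $\min(i,s)$. In particular $\theta_1,\dots,\theta_n$ is a basis of $R_1$.

\smallskip
\emph{Step 1: $A^\omega_3=0$.}
A point of $\Bbbk^n$ satisfying the defining equations of $R$ is supported on a clique, hence on at most $\omega$ coordinates. If $\theta_1,\dots,\theta_\omega$ also vanish there, it is the origin. By the Nullstellensatz $A^\omega$ is finite-dimensional over $\Bbbk$, and by (a) so is $H_p(i)$ for all $i\ge\omega$.

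We show by downward induction on $i=n,\dots,\omega$ that $H_p(i)_q=0$ whenever $q\ge p+3$. For $i=n$ this follows from (c) and the Leray hypothesis. If it holds for $i+1$, then for $q\ge p+3$ fact (b) gives injections
\[
H_p(i)_q\hookrightarrow H_p(i)_{q+1}\hookrightarrow H_p(i)_{q+2}\hookrightarrow\cdots .
\]
These spaces are eventually zero, so they are all zero. Now take $(i,p,q)=(\omega,0,3)$.

\smallskip
\emph{Step 2: $\dim A^i_2\le\sum_v(b(v)+1-i)_+$.}
Divide the monomial basis of $R_2$ into blocks, where block $v$ consists of the $b(v)+1$ nonzero monomials $x_ux_v$ with $u\le v$. Then
\[
\theta_ax_v=\sum_{u\le v}\lambda_u^{a-1}x_ux_v+(\text{terms in later blocks}).
\]
So the coefficient matrix of the elements $\theta_ax_v$ ($1\le a\le i$, $1\le v\le n$) is block triangular, and its $v$th diagonal block has rank $\min(i,b(v)+1)$. Its rank is at least the sum of these ranks. Since $A^i_2$ is the quotient of $R_2$ by the span of these elements, the claim follows.

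\smallskip
\emph{Step 3.}
We have $A^{i+1}_3=A^i_3/\theta_{i+1}A^i_2$, so $\dim A^i_3-\dim A^{i+1}_3\le\dim A^i_2$. Summing over $0\le i<\omega$ and using Steps 1 and 2 gives
\[
n+2e+t\le\sum_{i=0}^{\omega-1}\sum_v(b(v)+1-i)_+ .
\]
The terms $i=0$ and $i=1$ contribute $n+e$ and $e$. In the remaining terms, $v$ contributes the number of pairs $(i,j)$ with $2\le i\le\omega-1$ and $i\le j\le b(v)$. Each $j\in\{1,\dots,b(v)\}$ occurs in exactly $g_j$ of these pairs.
\end{proof}

\section{Choosing the ordering}\label{s:order}

Assume $2\le\omega<n$. Put $z=(n+\omega-1)/2$, so that $\omega\le z<n$. For integers $1\le j<z$ define the positive weights
\[
w_j=\min\bigl(n-j,\ 2(z-j)\bigr)=
\begin{cases}n-j,& j\le\omega-1,\\ 2(z-j),& j\ge\omega-1.\end{cases}
\]

\begin{lemma}\label{order}
If $G$ is $C_4$-free, there is a random ordering of its vertices for which the numbers $m_j=\mathbb E\,|\{v:b(v)\ge j\}|$ have the following properties: $m_j=0$ for $j\ge z$, and $m_j/w_j$ is nonincreasing for $1\le j<z$.
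\end{lemma}

\begin{proof}
The common neighbours of two nonadjacent vertices $u,v$ are pairwise adjacent, so together with $u$ they form a clique. There are thus at most $\omega-1$ of them, and
\[
(\deg u+1)+(\deg v+1)\le n+\omega-1=2z .
\]
Hence $K=\{v:\deg v+1>z\}$ is a clique, possibly empty. Put $K$ first, followed by the other vertices in uniformly random order. Let $h=\min(|K|,\omega-1)$.

On $K$, the values of $b$ are $0,1,\dots,|K|-1$. A vertex $v\notin K$ has some number $a_v\le h$ of neighbours in $K$, and $b(v)$ is uniformly distributed on $\{a_v,\dots,\deg v\}$. Therefore, for $j\ge h$,
\[
m_j=(|K|-j)_++\sum_{v\notin K}\frac{(\deg v+1-j)_+}{\deg v+1-a_v}.
\]
Every term is a positive multiple of $(s-j)_+$ for some $s\le z$. So $m_j=0$ for $j\ge z$, and $m_j/(z-j)$ is nonincreasing for $h\le j<z$. On the other hand, $w_j/(z-j)=\min\bigl(\frac{n-j}{z-j},2\bigr)$ is nondecreasing. Thus $m_j/w_j$ is nonincreasing for $j\ge h$.

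Now let $1\le j<h$. One vertex of $K$ has $b(v)=j$, so $m_{j+1}\le m_j-1$. The first $j$ vertices have $b(v)<j$, so $m_j\le n-j$. Hence
\[
\frac{m_{j+1}}{w_{j+1}}\le\frac{m_j-1}{n-j-1}\le\frac{m_j}{n-j}=\frac{m_j}{w_j}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

If $G$ has no edges, \eqref{FHbound} is trivial. If $G$ is complete, \eqref{FHbound} and \eqref{strong} are equalities. So assume $2\le\omega<n$, and take the random ordering of Lemma~\ref{order}. Taking expectations in $e=\sum_vb(v)$ and in Lemma~\ref{leray} gives $e=\sum m_j$ and $t\le\sum g_jm_j$, where the sums run over $1\le j<z$.

Let $W=\sum w_j$. Since $g_j$ is nondecreasing and $m_j/w_j$ is nonincreasing, we have Chebyshev's inequality
\[
W\sum g_jm_j-e\sum g_jw_j=\sum_{i<j}w_iw_j(g_i-g_j)\Bigl(\frac{m_i}{w_i}-\frac{m_j}{w_j}\Bigr)\le0 .
\]
Consequently
\[
\frac te\le\frac{\sum g_jw_j}{W}
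=\omega-2-\frac1W\sum_{j=1}^{\omega-2}(\omega-1-j)(n-j)
=(\omega-2)\Bigl(1-\frac{(\omega-1)(3n-\omega)}{6W}\Bigr),
\]
the last sum being $n\binom{\omega-1}2-\binom\omega3$. The weights are $n-1,n-2,\dots,L+1$, followed by the positive terms of $L-1,L-3,\dots$. Hence
\[
W=\binom n2-\binom{L+1}2+\Bigl\lfloor\frac{L^2}4\Bigr\rfloor\le\frac P4,
\qquad\text{where }P=2n(n-1)-L(L+2).
\]
As $(\omega-1)(3n-\omega)=P-(n-1)L$, we obtain $3t/e\le(\omega-2)\bigl(1+2(n-1)L/P\bigr)$. This is \eqref{strong}.

To deduce \eqref{FHbound}, put $Q=2n^2-L^2=n^2(1+2\kappa-\kappa^2)$. Then $P=Q-2(n+L)$, so
\[
\omega P=\omega Q-2(n^2-L^2)\ge(\omega-1)Q .
\]
Using this and $\frac{\omega-2}{n-2}<\frac{\omega-1}{n-1}<\frac\omega n$, we get from \eqref{strong} that
\[
\frac\tau\varepsilon=\frac{3t}{(n-2)e}
<\frac\omega n+\frac{2(\omega-1)L}{P}
\le\frac\omega n+\frac{2\omega L}{Q}
=\frac{(3-\kappa^2)\,\kappa}{1+2\kappa-\kappa^2}.
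\]
This completes the proof. \qed

\section{Complements}\label{s:comp}

\subsection*{The lower bound}
For completeness we recall, in condensed form, the counting proof of \cite[Theorem 1]{FH}. It states that every $C_4$-free graph satisfies
\begin{equation}\label{lower}
\tau\ge\max\Bigl\{\varepsilon^2-\frac{(1-\varepsilon)(\omega+\varepsilon)}{n-2},\ \
1-\frac32(1-\varepsilon)\Bigl(1+\frac{\omega}{n-2}\Bigr)\Bigr\}.
\end{equation}
Let $\bar e=(1-\varepsilon)\binom n2$ be the number of non-edges, and $\pi$ the number of induced three-vertex paths. Nonadjacent vertices have at most $\omega$ common neighbours, so $\pi\le\omega\bar e$. Convexity, and counting the non-edges in each triple, give respectively
\[
3t+\pi=\sum_v\binom{\deg v}2\ge n\binom{\varepsilon(n-1)}2,
\qquad
(n-2)\bar e\ge\pi+2\Bigl(\binom n3-t-\pi\Bigr).
\]
Substituting $\pi\le\omega\bar e$ and dividing by $\binom n3$ gives the two bounds in \eqref{lower}. The clique-density bound of \cite{FH} is the comparison of \eqref{FHbound} with \eqref{lower} as $n\to\infty$.

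\subsection*{The Leray hypothesis cannot be dropped}
Inequality \eqref{FHbound} implies $\tau\le3\kappa\varepsilon$, and hence $t\le\omega e$. The following graphs therefore violate it.

\begin{proposition}
There are $C_4$-free graphs with $\omega=3$ and $t/e$ arbitrarily large.
\end{proposition}

\begin{proof}
Fix a prime $p$ and let $q$ be a large power of $p$. Implied constants depend only on $p$. Let $\Gamma$ be the point--line incidence graph of the projective plane over $\mathbb F_q$. It is bipartite, has no $4$-cycle, and has $O(q^3)$ edges.

Let $\mathcal S$ be the family of images under $\mathrm{PGL}_3(\mathbb F_q)$ of the subplane over $\mathbb F_p$. Each $S\in\mathcal S$ is a set of $s=2(p^2+p+1)$ vertices of $\Gamma$ spanning $s(p+1)/2$ edges. Since $S$ is a subplane, a common neighbour in $\Gamma$ of two vertices of $S$ lies in $S$.

The group has three orbits on nonadjacent pairs of $\Gamma$: pairs of points, pairs of lines, and non-incident point--line pairs. Each orbit has size at least $q^4/2$. By double counting, each nonadjacent pair lies in $O(|\mathcal S|/q^4)$ members of $\mathcal S$. So each member shares a nonadjacent pair with $O(|\mathcal S|/q^4)$ members, itself included. We can therefore greedily choose $S_1,\dots,S_N\in\mathcal S$, with $N=\Omega(q^4)$, no two of which share a nonadjacent pair.

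Form $G$ from $\Gamma$ by adding, for each $i$, a vertex $c_i$ with neighbourhood $S_i$. Then $\omega=3$. An induced $4$-cycle would have the form $c_i\,u\,y\,v$, with $u,v\in S_i$ nonadjacent and $y\notin S_i$. The vertex $y$ cannot lie in $\Gamma$, because $S_i$ is a subplane. It cannot be another $c_j$, by the choice of the sets. So $G$ is $C_4$-free. Finally,
\[
\frac te=\frac{Ns(p+1)/2}{Ns+O(q^3)}\longrightarrow\frac{p+1}2\qquad(q\to\infty).\qedhere
\]
\end{proof}

These examples do not decide whether the clique-density bound of \cite{FH} holds for all $C_4$-free graphs.

\end{document}
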